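\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Sharp nonconcentration of hitting times for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how concentrated a hitting time can be in an arbitrary Markov chain with $n$ states. For every $\eps>0$ and all large $n$, we prove that
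\[
\Pp_x(t\le\tau_y\le t+m)
\le
(1+\eps)\,\Pp\Bigl(|\mathcal N|\le\frac{m\sqrt n}{2t}\Bigr)+C_\eps\frac nt,
\]
where $\mathcal N$ is a standard Gaussian. The first term is asymptotically attained by a pure-birth chain, and the second, up to its constant, by a directed cycle. This solves the interval problem of Holroyd, whose conjectured answer was recently disproved by Chiclana. For continuous-time chains, and for lazy chains at times $t\gg n$, it improves the Norris--Peres--Zhai bound $n/t$ to the optimal $(1+o(1))\sqrt{n/2\pi}\,/\,t$, without reversibility. The number of states can be replaced by the expected number of states visited, so the results also apply to infinite chains. We also find the exact maximum of $\Pp_x(\tau_y=t)$ when $n-1$ divides $t$.
\end{abstract}

\section{Introduction and main results}

Let $(X_t)_{t\ge0}$ be a Markov chain on a finite or countable set $\Omega$, with transition matrix $P$. We assume neither reversibility nor irreducibility. The chain is lazy if $P(v,v)\ge1/2$ for all $v$. The symbols $\Pp_x$ and $\E_x$ refer to the chain with $X_0=x$, and
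\[
\tau_y:=\inf\{t\ge0:X_t=y\}
\]
is the hitting time of the state $y$.

A chain with few states cannot keep time accurately, so a large hitting time has to be spread out. Norris, Peres, and Zhai \cite{NPZ} proved that every chain with $n$ states satisfies
\begin{equation}\label{eq:npz}
\Pp_x(\tau_y=t)\le\frac nt,
\end{equation}
and that for reversible chains the bound improves to $\sqrt{2n}/t$ once $t\ge4n+4$. For random walks on graphs there are logarithmic estimates \cite{Chiclana,GN,NPZ}. An example of Kozma and Zeitouni, presented in \cite{NPZ}, shows that \eqref{eq:npz} has the right order in general. It is a directed cycle with a single exit, and its hitting time is supported on a sparse arithmetic progression. This led Holroyd to ask what happens on intervals, and to conjecture that $\Pp_x(t\le\tau_y\le t+n)\le Cn/t$; see \cite[Conjecture~6.2]{NPZ} and \cite[Appendix~B]{Chiclana}. Chiclana \cite{Chiclana} disproved the conjecture, even on trees of bounded degree. That left open the true size of this probability, for which \eqref{eq:npz} gives only $O(n^2/t)$.

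Our main result treats intervals of every length. Write
\[
\gamma(z):=\Pp(|\mathcal N|\le z),
\]
where $\mathcal N$ is a standard Gaussian random variable.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. If $n\ge C_\eps$ and the chain has at most $n$ states, then for all $x,y\in\Omega$, $t>0$, and $m\ge0$,
\begin{equation}\label{eq:main}
\Pp_x(t\le\tau_y\le t+m)
\le
(1+\eps)\,\gamma\Bigl(\frac{m\sqrt n}{2t}\Bigr)+C_\eps\frac nt.
\end{equation}
\end{theorem}

The first term comes from the pure-birth chain, which passes through its states in order and waits a geometric time at each. The second comes from the cycle. Thus these two examples together control all Markov chains.

\begin{remark}\label{rem:range}
States that the chain is unlikely to see do not count. The proof gives \eqref{eq:main} on any countable state space, as long as $n\ge C_\eps$ bounds the expected number of distinct states visited before $\tau_y$.
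\end{remark}

For integers $n\ge2$, $t\ge1$, and $m\ge0$, let $S(n,t,m)$ be the supremum of $\Pp_x(t\le\tau_y\le t+m)$ over all chains with at most $n$ states and all $x,y$.

\begin{corollary}\label{cor:profile}
Uniformly in $n$, $t$, and $m$,
\begin{equation}\label{eq:order}
S(n,t,m)\asymp\min\Bigl\{1,\frac{n+m\sqrt n}{t}\Bigr\}.
\end{equation}
If $n\to\infty$ and $m/\sqrt n\to\infty$, then, uniformly in $t$,
\begin{equation}\label{eq:asymptotic}
S(n,t,m)=(1+o(1))\,\gamma\Bigl(\frac{m\sqrt n}{2t}\Bigr).
\end{equation}
\end{corollary}

In particular, the answer to Holroyd's problem is $(1+o(1))\gamma(n^{3/2}/(2t))$, which is asymptotic to $n^{3/2}/(\sqrt{2\pi}\,t)$ for $t\gg n^{3/2}$. The conjectured bound $Cn/t$ is valid for all $t$ precisely when the interval has length $O(\sqrt n)$.

When periodicity is ruled out, the cycle term disappears and we get a bound for single times.

\begin{corollary}\label{cor:lazy}
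For every $\eps>0$ there is $C_\eps$ such that, for $n\ge C_\eps$ and $t\ge C_\eps n$, every lazy chain with at most $n$ states satisfies
\[
\Pp_x(\tau_y=t)\le\frac{1+\eps}{t}\sqrt{\frac n{2\pi}}.
\]
For a continuous-time chain with at most $n$ states and arbitrary rates, the same bound holds for the density of $\tau_y$ at every $t>0$. In both cases the constant $1/\sqrt{2\pi}$ is optimal.
\end{corollary}

We know of no earlier bound in terms of $n$ and $t$ that improves on the order $n/t$ for general lazy or continuous-time chains. The closest results concern moments. In continuous time, with $d$ transient states, Aldous and Shepp \cite{AS} proved that $\Var_x(\tau_y)\ge(\E_x\tau_y)^2/d$, with equality for the pure-birth chain, whose hitting time has the Erlang law. O'Cinneide \cite{OC} extended this from the variance to all convex functions. These inequalities, like Chiclana's variance bound for graphs, do not limit the probability of an interval, because one rare and very long delay is enough to satisfy them. Theorem~\ref{thm:main} shows that the Erlang law is asymptotically extremal for intervals and for the density as well. We do not settle whether it is exactly extremal for each fixed $n$.

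A second, independent argument gives the correct order with explicit constants, and involves only the states seen by time $t$. Let $R_t:=|\{X_0,\ldots,X_t\}|$.

\begin{theorem}\label{thm:range}
For every Markov chain on a countable set and all integers $t,m\ge1$,
\[
\Pp_x(t\le\tau_y<t+m)\le\frac{300}{t}\,\E_x\bigl[R_t+m\sqrt{R_t}\,\bigr].
\]
If $P(v,v)\ge1/4$ for all $v$, then $\Pp_x(\tau_y=t)\le108\,\E_x[\sqrt{R_t}\,]/t$.
\end{theorem}

The work \cite{NPZ} began with a question of Kontorovich about the probability of a surprise, meaning that $X_t$ has not been seen before. For lazy chains we obtain an answer that does not refer to the size of the state space.

\begin{corollary}\label{cor:surprise}
Let $\bar R_t:=\sup_v\E_vR_t$. Every lazy chain on a countable set satisfies
\[
\Pp_x\bigl(X_t\notin\{X_0,\ldots,X_{t-1}\}\bigr)\le C\,\frac{\bar R_t^{3/2}}{t},
\qquad t\ge1,
\]
with a universal constant $C$. The exponent $3/2$ is optimal.
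\end{corollary}

Finally, for single times and general chains, the cycle is extremal.

\begin{proposition}\label{prop:exact}
Let $d=n-1$. For every $t>d$,
\[
S(n,t,0)\le\frac dt\Bigl(1-\frac dt\Bigr)^{t/d-1},
\]
with equality whenever $d$ divides $t$.
\end{proposition}

The value of $S(n,t,0)$ is the subject of a conjecture on classical clocks, made by Budroni, Vitagliano, and Woods \cite{BVW} and refined by Vieira and Budroni \cite{VB}. Proposition~\ref{prop:exact} confirms it when $d$ divides $t$.

The proof of Theorem~\ref{thm:main} starts from an idea used for reversible chains in \cite{NPZ}, which is to condition on the loop erasure of the path. There the spectral theorem shows that the lengths of the erased loops are mixtures of geometric variables. For a general chain this fails, and a single erased loop can be as complicated as the original hitting time. We therefore cut the path at independent random times and erase loops only within the pieces. The remaining path may be much longer than $n$, but its expected length on the event that $\tau_y$ lies in a short interval is still at most about $n$. Rare cuts give the Gaussian bound at scale $t/\sqrt n$, and frequent cuts show that the law of $\tau_y$ is smooth below that scale.

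Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two lemmas. Section~\ref{sec:skeleton} develops the loop erasure, and Section~\ref{sec:lemmas} uses it to prove those lemmas. Corollaries~\ref{cor:profile} and~\ref{cor:lazy} are proved in Section~\ref{sec:cors}, Theorem~\ref{thm:range} and Corollary~\ref{cor:surprise} in Section~\ref{sec:range}, and Proposition~\ref{prop:exact} in Appendix~\ref{app:exact}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $A\asymp B$ if $A/B$ lies between two positive universal constants, and $|I|$ for the length of a real interval $I$. The function $\gamma$ is increasing and concave on $[0,\infty)$, with $\gamma(0)=0$ and $\gamma'(0)=\sqrt{2/\pi}$.

The upper bounds are trivial when $x=y$, so we fix $x\ne y$ and put $\tau=\tau_y$. The value $\tau=\infty$ is allowed, and test functions are taken to vanish at infinity. In Sections~\ref{sec:main}--\ref{sec:lemmas}, the only assumption on $n$ is
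\begin{equation}\label{eq:hyp}
\sum_{v\in\Omega}\Pp_x(\tau_v<\tau)\le n,
\end{equation}
so Remark~\ref{rem:range} is proved together with Theorem~\ref{thm:main}. Note that \eqref{eq:hyp} forces $n\ge1$. For real $t>0$ we set
\[
\sigma:=t/\sqrt n.
\]

Let $\nu$ be a finite measure on the positive integers. A compound Poisson variable $Y$ with L\'evy measure $\nu$ is the sum of the points, called jumps, of a Poisson process of intensity $\nu$. The sum of the jumps of size at most $a$ has mean and variance
\[
\mu(a):=\sum_{u\le a}u\,\nu(u),
\qquad
V(a):=\sum_{u\le a}u^2\nu(u).
\]
We need three standard facts. First, since $1-\cos s\ge s^2/3$ for $|s|\le2$,
\begin{equation}\label{eq:char}
|\E e^{i\theta Y}|=\exp\Bigl(-\sum_u(1-\cos\theta u)\nu(u)\Bigr)\le e^{-\theta^2V(2a)/3}
\qquad\text{for }|\theta|\le1/a.
\end{equation}
Second, for every interval $I$,
\begin{equation}\label{eq:poisson}
\Pp(Y\in I)\le\frac{1+|I|/a}{\sqrt{\lambda}},
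\qquad\text{where }\lambda:=\nu((a,\infty)).
\end{equation}
Indeed, represent the jumps larger than $a$ as the first $N$ terms of an i.i.d.\ sequence, with $N$ Poisson of mean $\lambda$. Given this sequence and the smaller jumps, at most $1+|I|/a$ values of $N$ put $Y$ in $I$, and each has probability at most $\lambda^{-1/2}$.

Third, the distribution function of the sum of the jumps of size at most $a$ is uniformly within
\begin{equation}\label{eq:BE}
O\bigl(a/\sqrt{V(a)}\bigr)
\end{equation}
of the Gaussian one with the same mean and variance. To see this, write the sum as $k$ i.i.d.\ compound Poisson summands, apply the Berry--Esseen theorem, and let $k\to\infty$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The first ingredient is the Gaussian bound with an additive error. It is effective for intervals of length comparable to $\sigma$.

\begin{lemma}\label{lem:gauss}
For every $\eta>0$ there is $N$ such that, if $n\ge N$ and $t\ge Nn$, then
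\[
\Pp_x(|\tau-t|\le z\sigma)\le\gamma(z)+\eta
\qquad\text{for all }z\ge0.
\]
\end{lemma}

The second ingredient says that the law of $\tau$ oscillates little on scales below $\sigma$. What matters is that the exponent $6/5$ exceeds $1$.

\begin{lemma}\label{lem:smooth}
Let $\psi$ be a Schwartz function whose Fourier transform $\hat\psi$ has compact support and satisfies $\hat\psi(0)=\hat\psi'(0)=0$. There is a constant $C$, depending only on $\psi$, such that for all $t>0$ and $h\ge C$,
\[
\Bigl|\E_x\psi\Bigl(\frac{\tau-t}{h}\Bigr)\Bigr|
\le C\Bigl(\frac h\sigma\Bigr)^{6/5}+C\,\frac nt.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps<1$. The midpoint of $[t,t+m]$ is at least $t$. So it suffices to prove that, for all $t>0$, $h\ge0$, and $n$ large in terms of $\eps$,
\begin{equation}\label{eq:centered}
\Pp_x(|\tau-t|\le h)\le(1+O(\eps))\,\gamma(z)+C_\eps\frac nt,
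\qquad z:=h/\sigma.
\end{equation}

Choose an even Schwartz function $\chi$, nonincreasing on $[0,\infty)$, such that $\hat\chi$ has compact support and
\[
\one_{[-1,1]}\le\chi\le2,
\qquad
\int_0^\infty\chi\le1+\eps.
\]
To construct it, take a nonzero real even Schwartz function $\phi$ with $\hat\phi$ compactly supported. Then $\kappa(s)=\int_s^\infty u\phi(u)^2\,du$ is even, Schwartz, and nonincreasing on $[0,\infty)$, and $\hat\kappa$ has compact support. Rescale $\kappa$ to a probability density that is sufficiently concentrated near $0$, and put $\chi=b\,\kappa*\one_{[-b,b]}$ with $b=1+\eps/3$.

Let $A(h):=\E_x\chi((\tau-t)/h)$. The function $\psi(s)=\chi(s)-\frac12\chi(s/2)$ is even and has integral zero. Hence Lemma~\ref{lem:smooth} gives $C_1=C_1(\eps)$ such that
\begin{equation}\label{eq:doubling}
A(h)\le\tfrac12A(2h)+C_1(h/\sigma)^{6/5}+C_1n/t
\qquad\text{for }h\ge C_1.
\end{equation}
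Choose $z_0>0$ so small that $7C_1z_0^{1/5}\le\eps$ and $z\sqrt{2/\pi}\le(1+\eps)\gamma(z)$ for $z\le z_0$. Put $\eta=\eps\gamma(z_0)/4$, which is at most $\eps z_0/4$. Let $N\ge2C_1$ be given by Lemma~\ref{lem:gauss}, and assume $n\ge N$.

If $t<Nn$, then \eqref{eq:centered} holds with $C_\eps=N$, so suppose that $t\ge Nn$. If $h<C_1$, the interval contains at most $2C_1+1$ integers, all at least $t/2$, and we sum \eqref{eq:npz} over them. (Under \eqref{eq:hyp}, the bound \eqref{eq:npz} is a special case of Lemma~\ref{lem:count} below.) If $z\ge z_0$, then \eqref{eq:centered} follows from Lemma~\ref{lem:gauss}.

It remains to consider $h\ge C_1$ and $z<z_0$. Pick $j\ge0$ with $Z:=2^jz\in[z_0/2,z_0)$. Iterating \eqref{eq:doubling},
\[
A(h)\le2^{-j}A(Z\sigma)+C_1z\sum_{i=0}^{j-1}(2^iz)^{1/5}+2C_1\frac nt
\le\frac zZA(Z\sigma)+\eps z+2C_1\frac nt.
\]
Each level set $\{\chi>u\}$ is a symmetric interval, say of radius $r(u)$, and $\int_0^2r(u)\,du\le1+\eps$. By Lemma~\ref{lem:gauss},
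\[
A(Z\sigma)\le\int_0^2\bigl(\gamma(Zr(u))+\eta\bigr)\,du\le(1+\eps)Z\sqrt{2/\pi}+\eps Z.
\]
Therefore
\[
\Pp_x(|\tau-t|\le h)\le A(h)\le\bigl((1+\eps)\sqrt{2/\pi}+2\eps\bigr)z+2C_1\frac nt,
\]
which gives \eqref{eq:centered} by the choice of $z_0$.
\end{proof}

\section{The marked loop erasure}\label{sec:skeleton}

Fix $p\in(0,1]$. By step $s$ we mean the transition from $X_{s-1}$ to $X_s$. Mark each step with probability $p$, independently of the chain and of the other marks, and let $M_s$ be the number of marks among the first $s$ steps. Then $(X_s,M_s)$ is a Markov chain. On $\{\tau<\infty\}$, let
\[
\omega=(\omega_0,\ldots,\omega_\ell)
\]
be the chronological loop erasure of $(X_s,M_s)_{0\le s\le\tau}$. That is, $\omega_0=(x,0)$, and $\omega_{i+1}$ is the state that follows the last visit to $\omega_i$. We call $\omega$ the \emph{skeleton}. Events involving the skeleton are understood to be subsets of $\{\tau<\infty\}$.

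The path consists of a possibly empty loop at $\omega_0$, a step to $\omega_1$, a loop at $\omega_1$, and so on. If $Y_i$ is the length of the loop at $\omega_i$, then
\[
\tau=\ell+Y_0+\cdots+Y_{\ell-1}.
\]
Since $M_s$ never decreases, the loops contain only unmarked steps.

The independence and the compound Poisson law in the next lemma are classical; see \cite[Chapter~9]{LL}. Inequality \eqref{eq:variance} plays the role of a truncated Aldous--Shepp inequality.

\begin{lemma}\label{lem:structure}
Given $\omega$, the variables $Y_i$ are independent, and $\tau-\ell$ is compound Poisson. Its L\'evy measure $\nu$, which depends on $\omega$, satisfies for every $a>0$
\begin{equation}\label{eq:variance}
V(2a)\ge\frac{\mu(a)^2}{\ell}
\end{equation}
and
\begin{equation}\label{eq:mean}
\sum_{i<\ell}\E_x\bigl[Y_i\one_{\{Y_i\le a\}}\mid\omega\bigr]\le\mu(a).
\end{equation}
\end{lemma}

\begin{proof}
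The paths with skeleton $\omega$ are obtained, each exactly once, by inserting at every $\omega_i$ with $i<\ell$ a loop that avoids $\omega_0,\ldots,\omega_{i-1}$ and all states with first coordinate $y$. The probability of the path factors over these loops, which gives independence.

A loop at $\omega_i$ is a sequence of excursions from $\omega_i$. Let $F_i(s)$ be the sum, over the allowed excursions, of their probability times $s^{\text{length}}$. Then $F_i(0)=0$, $F_i(1)\le1-p<1$, and
\[
G_i(s):=\E_x[s^{Y_i}\mid\omega]=\frac{1-F_i(1)}{1-F_i(s)}=e^{\Lambda_i(s)-\Lambda_i(1)},
\qquad
\Lambda_i(s):=\sum_{j\ge1}\frac{F_i(s)^j}{j}=\sum_{u\ge1}\nu_i(u)s^u.
\]
The coefficients $\nu_i(u)$ are nonnegative. So $Y_i$ is compound Poisson with L\'evy measure $\nu_i$, and $\nu=\sum_i\nu_i$.

With $D=s\,\frac{d}{ds}$, we have
\[
D^2\Lambda_i=\frac{D^2F_i}{1-F_i}+(D\Lambda_i)^2.
\]
All three series have nonnegative coefficients. Summing the coefficients of $s^u$ over $u\le2a$ gives
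\[
\sum_{u\le2a}u^2\nu_i(u)\ge\Bigl(\sum_{u\le a}u\,\nu_i(u)\Bigr)^2.
\]
Now \eqref{eq:variance} follows by summing over $i$ and using the Cauchy--Schwarz inequality. Similarly, summing the coefficients of $DG_i=G_i\,D\Lambda_i$ over $u\le a$ gives $\E_x[Y_i\one_{\{Y_i\le a\}}\mid\omega]\le\sum_{u\le a}u\,\nu_i(u)$, and hence \eqref{eq:mean}.
\end{proof}

The skeleton may use a state of $\Omega$ many times. The next lemma shows that, on the event that $\tau$ lies in a short interval, each state is still used at most about once in expectation. It refines the double counting behind \eqref{eq:npz} in \cite{NPZ}. Taking $p=1$, so that $\ell=\tau$, and $I=\{t\}$ recovers that bound.

\begin{lemma}\label{lem:count}
For every bounded interval $I$,
\[
\E_x\bigl[\ell\,\one_{\{\tau\in I\}}\bigr]\le n\,(1+p|I|).
\]
\end{lemma}

\begin{proof}
Let $B_s(v)$ be the event that $s<\tau$, $X_s=v$, and $(X_s,M_s)$ has not been visited before time $s$. The states $\omega_0,\ldots,\omega_{\ell-1}$ are distinct, so $\ell\le\sum_{v,s}\one_{B_s(v)}$. By the Markov property,
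\begin{align*}
\E_x\bigl[\ell\,\one_{\{\tau\in I\}}\bigr]
&\le\sum_v\sum_s\Pp_x(B_s(v))\,\Pp_v(s+\tau\in I)\\
&=\sum_v\sum_r\Pp_v(\tau=r)\sum_{s\in I-r}\Pp_x(B_s(v)).
\end{align*}
Fix $v$ and $r$. With probability at most $\Pp_x(\tau_v<\tau)$, there is a first $s\in I-r$ for which $B_s(v)$ occurs. Each later occurrence in $I-r$ requires a new mark among the next $\lfloor|I|\rfloor$ steps, and these marks are independent of the past. The innermost sum is thus at most $\Pp_x(\tau_v<\tau)(1+p|I|)$. Sum over $r$ and then use \eqref{eq:hyp}.
\end{proof}

The last lemma says that loops much longer than $1/p$ account for little of the time.

\begin{lemma}\label{lem:short}
Let $0<\delta<1$ and $pa\ge60/\delta$. For every integer $s\ge1$,
\[
\Pp_x\bigl(\tau\ge s,\ \ell+\mu(a)\le(1-\delta)s\bigr)\le2\exp\Bigl(-\frac{\delta^2s}{16a}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $a\le s$, since otherwise the right side exceeds $1$. Let $T=\sum_iY_i\one_{\{Y_i\le a\}}$. Let $W$ be the number of steps among the first $s$ that lie in a run of more than $a$ consecutive unmarked steps. If $s\le\tau<\infty$, then $s\le\ell+T+W$. So on the event in the statement, either $W\ge\delta s/2$, or else $\mu(a)\le s$ and $T\ge\mu(a)+\delta s/2$.

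To bound $W$, divide the steps into consecutive blocks of length $b=\lfloor a/2\rfloor\ge a/3$. A step counted by $W$ lies in a run of $2b$ unmarked steps. It therefore belongs to a completely unmarked block or to a neighbor of one. Only the first $\lceil s/b\rceil+1\le9s/a$ blocks are involved. If $W\ge\delta s/2$, the completely unmarked blocks among these have total length at least $\delta s/6$. A union bound over sets of blocks gives
\[
\Pp_x(W\ge\delta s/2)\le2^{9s/a}e^{-p\delta s/6}\le2^{9s/a}e^{-10s/a}\le e^{-s/a}.
\]

To bound $T$, use $e^{\lambda u}\le1+(\lambda+\lambda^2)u$ for $\lambda,u\in[0,1]$. Conditional independence and \eqref{eq:mean} give
\[
\E_x[e^{\lambda T/a}\mid\omega]\le e^{(\lambda+\lambda^2)\mu(a)/a}.
\]
When $\mu(a)\le s$, Markov's inequality with $\lambda=\delta/4$ yields
\[
\Pp_x\bigl(T\ge\mu(a)+\delta s/2\mid\omega\bigr)\le e^{(\lambda^2-\lambda\delta/2)s/a}=e^{-\delta^2s/(16a)}.\qedhere
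\]
\end{proof}

\section{Proofs of Lemmas \ref{lem:gauss} and \ref{lem:smooth}}\label{sec:lemmas}

For the Gaussian bound we place the marks much further than $\sigma$ apart, so that Lemma~\ref{lem:count} loses nothing asymptotically.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The left side is monotone in $z$, and $\gamma$ increases continuously from $0$ to $1$. So it suffices to treat finitely many positive values of $z$, one at a time. Fix $z>0$, and consider any sequence of chains and times with $n\to\infty$ and $t/n\to\infty$. We must show that
\[
\Pp_x(\tau\in I)\le\gamma(z)+o(1),
\qquad I:=[t-z\sigma,t+z\sigma].
\]
Let $K=\min\{n,t/n\}^{1/20}$, and set
\[
p=\frac1{K^2\sigma},
\qquad
a=\frac\sigma K,
\qquad
H=K^4\sigma,
\qquad
I'=[t-K\sigma,t+K\sigma].
\]
Then $K\to\infty$, $Kn=o(t)$, and $K^8\sigma=o(t)$. The error terms below are uniform in $\omega$.

We first discard three kinds of skeletons, each of which contributes $o(1)$ to $\Pp_x(\tau\in I)$. Those with $\ell>Kn$ contribute $O(1/K)$, by Lemma~\ref{lem:count}. Those with
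\[
\ell+\mu(H)\le(1-1/K)\lceil t-z\sigma\rceil
\]
contribute at most $2\exp(-\sqrt n/(32K^6))$ for large $K$, by Lemma~\ref{lem:short} with $\delta=1/K$ and $H$ in place of $a$. Those with $\nu((a,\infty))>K^4$ contribute at most $(1+2zK)/K^2$, by \eqref{eq:poisson}.

Fix any other skeleton. It satisfies $\mu(H)\ge(1-o(1))t$, and hence
\[
\mu(a)\ge\mu(H)-K^4H\ge(1-o(1))\,t.
\]
By \eqref{eq:variance},
\begin{equation}\label{eq:V}
V:=V(2a)\ge(1-o(1))\frac{t^2}{\ell}=(1-o(1))\frac{n\sigma^2}{\ell}.
\end{equation}
Since $\ell\le Kn$, we have $a/\sqrt V=O(K^{-1/2})$. Apply \eqref{eq:BE} to the jumps of size at most $2a$, and condition on the larger jumps. This shows that the law of $\tau$ given $\omega$ agrees on all intervals, up to $o(1)$, with a mixture of Gaussian laws of variance $V$.

Every Gaussian variable $G$ of variance $V$ satisfies
\begin{equation}\label{eq:localize}
\Pp(G\in I)\le\gamma\bigl(z\sigma/\sqrt V\bigr)\,\Pp(G\in I')+O(K^{-1/2}).
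\end{equation}
Indeed, the left side is always at most $\gamma(z\sigma/\sqrt V)$, which is $O(K^{-1/2})$ if $V>K\sigma^2$. If $V\le K\sigma^2$, Chebyshev's inequality gives $\Pp(G\in I')\ge1-4/K$ when $|\E G-t|\le K\sigma/2$, and $\Pp(G\in I)=O(1/K)$ otherwise.

Average \eqref{eq:localize} over the mixture. Using \eqref{eq:V} and the inequality $\gamma(cu)\le c\gamma(u)$ for $c\ge1$, we obtain
\[
\Pp_x(\tau\in I\mid\omega)\le\gamma\bigl(z\sqrt{\ell/n}\bigr)\,\Pp_x(\tau\in I'\mid\omega)+o(1).
\]
Finally, $u\mapsto\gamma(z\sqrt u)$ is increasing and concave, and vanishes at $0$. Jensen's inequality and Lemma~\ref{lem:count} give
\[
\Pp_x(\tau\in I)
\le\E_x\gamma\Bigl(z\sqrt{\ell\,\one_{\{\tau\in I'\}}/n}\Bigr)+o(1)
\le\gamma\bigl(z\sqrt{1+2/K}\bigr)+o(1)
=\gamma(z)+o(1).\qedhere
\]
\end{proof}

For smoothness at scale $h$ we place the marks about $h$ apart. A short skeleton then forces a variance much larger than $h^2$, while a long skeleton is unlikely.

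\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
In this proof, constants depend only on $\psi$. Put $z=h/\sigma$, so that $h/t\le z$. Since $\psi$ is bounded, we may assume $z\le1$. Choose $B\ge1$ such that $\hat\psi$ is supported in $[-B,B]$. For $h\ge240B$, set
\[
a=\frac hB,
\qquad
p=\frac{240}a,
\qquad
\ell_0=\min\Bigl\{nz^{-6/5},\frac t8\Bigr\}.
\]
We divide the skeletons into three classes.

First suppose that $\ell>\ell_0$. Cover the line by the intervals $[t+jh,t+(j+1)h]$, $j\in\mathbb Z$. By Lemma~\ref{lem:count}, the contribution of this class is at most
\[
\frac{n(1+ph)}{\ell_0}\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\psi|
\le C\Bigl(z^{6/5}+\frac nt\Bigr).
\]

Next suppose that $\ell\le\ell_0$ and $\mu(a)<t/4$. Then $\ell+\mu(a)\le\frac34\lceil t/2\rceil$. By Lemma~\ref{lem:short} with $\delta=1/4$, the probability that this occurs together with $\tau\ge t/2$ is at most $2e^{-t/(512h)}$. On $\{\tau<t/2\}$ we have $|\psi((\tau-t)/h)|\le C(h/t)^2$. Hence this class contributes at most $C(h/t)^2\le Cz^{6/5}$.

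Finally, suppose that $\ell\le\ell_0$ and $\mu(a)\ge t/4$. By \eqref{eq:variance},
\[
V(2a)\ge\frac{t^2z^{6/5}}{16n}=\frac{h^2z^{-4/5}}{16}.
\]
We have $|\hat\psi(\xi)|\le C\xi^2$, and \eqref{eq:char} applies with $\theta=\xi/h$ whenever $|\xi|\le B$. Fourier inversion gives
\[
\Bigl|\E_x\Bigl[\psi\Bigl(\frac{\tau-t}h\Bigr)\Bigm|\omega\Bigr]\Bigr|
\le C\int_{-B}^B\xi^2\exp\Bigl(-\frac{\xi^2z^{-4/5}}{48}\Bigr)\,d\xi
\le Cz^{6/5}.\qedhere
\]
\end{proof}

\section{Proofs of Corollaries \ref{cor:profile} and \ref{cor:lazy}}\label{sec:cors}

The lower bounds use two examples from \cite{NPZ}. Both have states $1,\ldots,d,y$, where $d=n-1$, and start at $1$. The \emph{pure-birth chain of mean $T\ge d$} advances to the next state with probability $d/T$ and otherwise stays put. Its hitting time is a sum of $d$ i.i.d.\ geometric variables, with mean $T$ and variance $T^2/d-T$. The \emph{cycle} with integer parameter $q\ge1$ moves deterministically from $1$ to $d$. From $d$ it jumps to $y$ with probability $1/q$ and otherwise returns to $1$, so that
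\begin{equation}\label{eq:cycle}
\Pp_1(\tau=qd)=\frac1q\Bigl(1-\frac1q\Bigr)^{q-1}\ge\frac1{eq}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
The upper bound in \eqref{eq:order} follows from Theorem~\ref{thm:main} with $\eps=1$ and with $n$ replaced by $\max\{n,C_\eps\}$. For the lower bounds, conditioning on the first step shows that $S(n,t,m)$ is nonincreasing in $t$. Covering a long interval by short ones then gives
\begin{equation}\label{eq:cover}
S(n,t,M)\le\Bigl\lceil\frac{M+1}{m+1}\Bigr\rceil S(n,t,m).
\end{equation}
By monotonicity and \eqref{eq:cycle} with $q=\lceil t/d\rceil$, we have $S=1$ for $t\le d$, and $S\ge d/(2et)$ for $t>d$.

Let $t>d$. If $d\ge16$, Chebyshev's inequality for the pure-birth chain of mean $2t$ gives $\Pp_1(|\tau-2t|\le4t/\sqrt d)\ge3/4$. Hence $S(n,t,\lfloor8t/\sqrt d\rfloor)\ge3/4$. If $d<16$, a single geometric variable of mean $2t$ gives $S(n,t,t)\ge1/(2e)$. In both cases \eqref{eq:cover} yields $S(n,t,m)\ge c\min\{1,m\sqrt n/t\}$. This proves \eqref{eq:order}.

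For \eqref{eq:asymptotic}, pass to a subsequence along which $z=m\sqrt n/(2t)$ has a limit $z_*\in[0,\infty]$. Note that $n/t=o(z)$. The upper bound follows from Theorem~\ref{thm:main} if $z_*<\infty$, and from $S\le1$ otherwise.

If $0<z_*<\infty$, then $n=o(t)$ and $m=o(t)$. The pure-birth chain of mean $t+m/2$ has variance $(1+o(1))t^2/n$, and the Berry--Esseen theorem gives the lower bound. If $z_*=\infty$, we may assume $t>d$, and Chebyshev's inequality for the pure-birth chain of mean $t+\min\{m,t\}/2$ gives $S\to1$. If $z_*=0$, fix $z_0>0$ and apply the first case to $M=\lfloor2z_0t/\sqrt n\rfloor$. By \eqref{eq:cover},
\[
S(n,t,m)\ge(1-o(1))\,z\,\gamma(z_0)/z_0.
\]
Letting $z_0\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lazy}]
We use Theorem~\ref{thm:main} together with $\gamma(m\sqrt n/(2t))\le(m/t)\sqrt{n/2\pi}$.

If $P$ is lazy, let $\tau'$ be the hitting time of $y$ for the transition matrix $2P-\mathrm{Id}$. Then
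\[
\Pp_x(\tau=t)=\E_xw(\tau'),
\qquad
w(j):=\binom{t-1}{j-1}2^{-t}.
\]
The sequence $w$ is unimodal, has sum $1/2$, and has maximum $O(t^{-1/2})$. It is at most $e^{-c_\eps t}$ for $j<(1-\eps)t/2$. The level sets of its restriction to $j\ge(1-\eps)t/2$ are intervals. Applying Theorem~\ref{thm:main} to each of them and integrating over the level, we get
\[
\Pp_x(\tau=t)\le e^{-c_\eps t}+\frac{2}{(1-\eps)t}\Bigl(\frac{1+\eps}2\sqrt{\frac n{2\pi}}+O\Bigl(\frac{C_\eps n}{\sqrt t}\Bigr)\Bigr).
\]
This is at most $(1+O(\eps))\sqrt{n/2\pi}\,/\,t$ when $\eps<1/2$ and $t/n$ is large in terms of $\eps$.

In continuous time, make $y$ absorbing and observe the chain at the multiples of $1/N$. The resulting discrete chain has hitting time $\lceil N\tau\rceil$. Apply Theorem~\ref{thm:main} to the interval $[Nt,N(t+h)+1]$ and let $N\to\infty$. This gives
\[
\Pp_x(t\le\tau\le t+h)\le(1+\eps)\frac ht\sqrt{\frac n{2\pi}}.
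\]
The density of $\tau$ is continuous, so the claim follows as $h\to0$.

For optimality, the pure-birth chain of mean $t$ is lazy when $t\ge2d$, and
\begin{equation}\label{eq:erlang}
\lim_{t\to\infty}t\,\Pp_1(\tau=t)=\frac{d^de^{-d}}{(d-1)!}.
\end{equation}
The right side also equals $t$ times the density at $t$ of the Erlang law with $d$ stages and mean $t$. By Stirling's formula it is asymptotic to $\sqrt{n/2\pi}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:range} and Corollary \ref{cor:surprise}}\label{sec:range}

This section does not use loop erasure. It rests on the observation that the running maximum of a function of $X_s$ can increase only when the chain enters a new state.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Make $y$ absorbing, which can only decrease $R_t$. Put $\rho=1-1/m$, and for $r\ge1$ define
\[
g_v(r):=\sum_{j\ge0}\rho^j\,\Pp_v(\tau=r+j),
\]
with $0^0=1$. Then $0\le g\le1$, and
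\begin{equation}\label{eq:g}
g_v(r+1)=\sum_wP(v,w)g_w(r),
\qquad
g_v(r)\ge\rho\,g_v(r+1),
\qquad
\sum_{r\ge1}g_v(r)\le m.
\end{equation}
For the first assertion let $D_t=R_t+m\sqrt{R_t}$. For the second let $m=1$ and $D_t=\sqrt{R_t}$. In both cases we prove, by induction on $t$, that
\begin{equation}\label{eq:induction}
g_x(t)\le108\,\E_xD_t/t
\qquad\text{for every }x.
\end{equation}
This suffices, because $\rho^{m-1}\ge1/e$ and $108e<300$, and because $g_x(t)=\Pp_x(\tau=t)$ when $m=1$. The cases $t\le2$ are trivial.

Let $t\ge3$, $k=\lfloor t/3\rfloor$, and $J=\{t-k,\ldots,t\}$. Define vectors in the Euclidean space $\mathbb R^J$ by
\[
Z_s(j):=g_{X_s}(j-s)\quad(0\le s\le k),
\qquad
U_s(j):=g_{X_{s-1}}(j-s)\quad(1\le s\le k).
\]
By \eqref{eq:g}, $(Z_s)$ is a martingale. Write $Z^*=\max_s\|Z_s\|$ and $\beta=\E_x\|Z_k\|^2$. Doob's inequality and orthogonality of increments give
\begin{equation}\label{eq:doob}
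\E_x(Z^*)^2\le4\beta,
\qquad
\E_x\sum_{s=1}^k\|Z_s-Z_{s-1}\|^2\le\beta.
\end{equation}

Let $\mathcal T$ be the set of times $1\le s\le k$ at which the chain enters a new state, so $|\mathcal T|\le R_t$. For every function $f$ on $\Omega$ and every $0\le u\le k$,
\[
f(X_u)\le f(x)+\sum_{s\in\mathcal T,\ s\le u}\bigl(f(X_s)-f(X_{s-1})\bigr)_+.
\]
With $f(v)=g_v(t-u)^2$, this reads
\[
Z_u(t)^2\le Z_0(t-u)^2+\sum_{s\in\mathcal T,\ s\le u}\bigl(Z_s(t-u+s)^2-U_s(t-u+s)^2\bigr)_+.
\]
Sum over $u$, and use $(a^2-b^2)_+\le2a(a-b)_+$ for $a,b\ge0$. We obtain
\begin{equation}\label{eq:records}
\sum_{u=0}^kZ_u(t)^2\le(Z^*)^2+2Z^*\sum_{s\in\mathcal T}\|(Z_s-U_s)_+\|.
\end{equation}

We claim that the right side is at most $LD_t/m$ for a random variable $L\ge0$ with $\E_xL\le12\beta$. In the first case, $U_s\ge\rho Z_{s-1}$ coordinatewise, by \eqref{eq:g}. Hence
\[
\|(Z_s-U_s)_+\|\le\|Z_s-Z_{s-1}\|+Z^*/m.
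\]
With $Q^2=\sum_s\|Z_s-Z_{s-1}\|^2$, the sum in \eqref{eq:records} is at most $Q\sqrt{R_t}+Z^*R_t/m$. By \eqref{eq:doob}, we may take $L=2(Z^*)^2+2Z^*Q$.

In the second case, condition on $X_0,\ldots,X_{s-1}$, which determines $U_s$. The vector $\xi_s=Z_s-U_s$ vanishes when $X_s=X_{s-1}$, and so with conditional probability at least $1/4$. By Cauchy--Schwarz, the squared norm of its conditional mean is at most $3/4$ of its conditional second moment. Its conditional variance is that of $Z_s$, so
\[
\E_x\|\xi_s\|^2\le4\,\E_x\|Z_s-Z_{s-1}\|^2.
\]
With $Q^2=\sum_s\|\xi_s\|^2$, we have $\E_xQ^2\le4\beta$, and we may take $L=(Z^*)^2+2Z^*Q$. This proves the claim.

Since $\E_xZ_u(t)=g_x(t)$ for every $u$, two applications of Cauchy--Schwarz give
\[
(k+1)\,g_x(t)\le\sqrt{k+1}\;\E_x\sqrt{LD_t/m}\le\sqrt{12(k+1)\,\beta\,\E_xD_t/m}.
\]
Thus $g_x(t)^2\le36\beta\,\E_xD_t/(mt)$. The coordinates of $Z_k$ are values $g_{X_k}(r)$ with $t/3\le r\le t-k<t$, and their sum is at most $m$. The induction hypothesis and the Markov property give
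\[
\beta\le m\cdot\frac{324}t\,\E_x\bigl[\E_{X_k}D_{t-k}\bigr]\le\frac{324\,m}t\,\E_xD_t.
\]
As $36\cdot324=108^2$, this proves \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surprise}]
We may assume $t\ge2$. Put $\theta=1-1/t$, so that $1/4\le\theta^t\le1/e$. Fix $y\ne x$ reachable from $x$, and let $H(v)=\E_v\theta^{\tau_y}$. Consider the chain on $\{H>0\}$ that is absorbed at $y$ and otherwise has transition probabilities $\theta P(v,w)H(w)/H(v)$. Its holding probabilities are at least $1/4$. Its law has density $\theta^{\tau_y}/H(x)$ with respect to the original chain stopped at $\tau_y$. Theorem~\ref{thm:range} therefore gives
\[
\theta^t\,\Pp_x(\tau_y=t)\le\frac{108}t\,\E_x\bigl[\sqrt{R_t}\;\theta^{\tau_y}\bigr].
\]
Summing over $y$, the probability of a surprise at time $t$ is at most
\[
\frac{432}t\,\E_x\bigl[\sqrt{R_t}\,W\bigr],
\qquad
W:=\sum_y\theta^{\tau_y}.
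\]
Splitting time into blocks of length $t$ shows that $\E_vW\le\sum_{j\ge0}e^{-j}\bar R_t\le2\bar R_t$ for every $v$. Expanding $W^2$ and applying the strong Markov property at the earlier of the two hitting times gives $\E_xW^2\le2(\sup_v\E_vW)^2\le8\bar R_t^2$. The bound now follows from Cauchy--Schwarz.

For optimality, extend the pure-birth chain of mean $t$ by a path of $d$ further states, along which it advances with probability $1/2$. For fixed $d$ and $t\to\infty$, the limit \eqref{eq:erlang} holds for the hitting time of each added state. So for large $t$ the probability of a surprise is at least $c\,d^{3/2}/t$, while $\bar R_t\le2d+1$.
\end{proof}

\appendix

\section{The extremal chain for a single time}\label{app:exact}

The argument combines Jensen's inequality with an antichain estimate in the spirit of Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Erdos}.

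\begin{proof}[Proof of Proposition~\ref{prop:exact}]
When $d$ divides $t$, the stated value is attained in \eqref{eq:cycle}. For the upper bound, suppose that $\alpha:=\Pp_x(\tau=t)>0$. Let $N_v$ be the number of visits to $v$ before $\tau$. Since $\sum_{v\ne y}N_v=\tau$, some $v\ne y$ satisfies $\E_x[N_v\one_{\{\tau=t\}}]\ge\alpha t/d$. For this $v$, put
\[
\alpha_j=\Pp_x(\tau=t,\ N_v=j),
\qquad
\alpha'=\sum_{j\ge1}\alpha_j\le\alpha,
\qquad
q=\frac1{\alpha'}\sum_{j\ge1}j\alpha_j.
\]
Then $\alpha'q\ge\alpha t/d$, and so $q\ge t/d>1$. In particular, the probability $\rho$ of returning from $v$ to $v$ before hitting $y$ lies in $(0,1)$.

Given $N_v=j\ge1$, the time $\tau$ has the law of
\[
A+L_1+\cdots+L_{j-1}+B.
\]
Here $A$ is the time of the first visit to $v$, the $L_i\ge1$ are the i.i.d.\ durations of the returns, and $B\le\infty$ is the time from the last visit to $y$. These variables are independent, and their laws do not depend on $j$. If they are realized on one probability space, the sum equals $t$ for at most one $j$. Hence
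\[
\sum_{j\ge1}\Pp_x(\tau=t\mid N_v=j)\le1.
\]
Since $\Pp_x(N_v=j)\le(1-\rho)\rho^{j-1}$, it follows that $\sum_{j\ge1}\alpha_j\rho^{1-j}\le1-\rho$. The function $j\mapsto\rho^{1-j}$ is convex, so Jensen's inequality gives
\[
\alpha'\le(1-\rho)\rho^{q-1}\le\frac1q\Bigl(1-\frac1q\Bigr)^{q-1}.
\]
Finally, $(1-1/q)^{q-1}$ decreases in $q$, and therefore
\[
\frac{\alpha t}d\le\alpha'q\le\Bigl(1-\frac1q\Bigr)^{q-1}\le\Bigl(1-\frac dt\Bigr)^{t/d-1}.\qedhere
\]
\end{proof}

\end{document}
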